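\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{property}[equation]{Property}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Si}{\Sigma^{\infty}}
\DeclareMathOperator{\Ba}{Bar}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[On the double suspension of a fiber]{On the double suspension of a
fiber and a question of McGibbon and Wilkerson}
\author{Claude}
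\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite simply connected CW-complex. McGibbon and Wilkerson asked
whether the Steenrod operations act trivially on $H^*(\Omega X;\Fp)$ for all
large primes $p$. Anick proved that $p^{th}$ powers vanish, and Menichi extended
this to homotopy fibers. We prove that if $p$ is odd and $X$ is $r$-connected of
dimension $\leq r+2p-2$, then $\Sigma^2\Omega X$ is $p$-locally a wedge of Moore
spaces. The same holds for the homotopy fiber of the inclusion of any
$(r-1)$-connected subcomplex. In particular, all the reduced powers vanish on
$H^*(\Omega X;\Fp)$, and only the Bockstein can act. The bound on the dimension
is optimal for every $r$ and every odd $p$. We also treat free loop spaces and,
at an arbitrary prime, the Milnor operations.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite simply connected CW-complex. The cohomology of $\Omega X$
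usually extends through infinitely many degrees. So, however large the prime $p$
is, no degree argument prevents the Steenrod algebra from acting on
$H^*(\Omega X;\Fp)$.

In 1986, C.~McGibbon and C.~Wilkerson \cite{MW} proved that if $X$ is rationally
elliptic then, at almost all primes, $\Omega X$ is a product of spheres and loop
spaces of spheres. The Steenrod algebra then acts trivially. They asked whether
this action is trivial at large primes for every finite simply connected $X$
\cite[p.~699]{MW}. The question is raised again in
\cite[Section 9, Question 3]{McG}, \cite{Men2} and \cite{St}. The Bockstein has to
be set aside, since Anick \cite{An1} and Avramov \cite{Av} found finite complexes
whose loop space homology has torsion of all orders (see
Example~\ref{bockstein}). What remains is the question for the reduced powers
$P^i$, $i\geq1$.

For general $X$, the known results concern the top operation, that is, the
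$p^{th}$ power. Anick \cite[9.1]{An2} proved that $p^{th}$ powers vanish in
$\tilde H^*(\Omega X;\Fp)$ when $X$ is $r$-connected of dimension $\leq rp$.
Halperin \cite{Ha} showed that this cohomology is a divided powers algebra.
Menichi extended both results to homotopy fibers \cite{Men1}, and the first one to
free loop spaces \cite{Men2}.

To our knowledge, the other reduced powers were known to vanish only for special
families, by way of product decompositions of $\Omega X$. These families include
the elliptic complexes, certain two-cones and highly connected Poincar\'e
complexes (see the introduction of \cite{SV}), and moment-angle complexes and
related polyhedral products \cite{St,SV}.

Our main result settles the general case and gives much more, namely the homotopy
type of the double suspension. Denote by $P(A,m)$ the simply connected Moore space
whose reduced homology is $A$, in degree $m$. Spheres count as Moore spaces.

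\begin{thmA}
Let $p$ be an odd prime and $r\geq1$. Let $B$ be an $r$-connected CW-complex of
dimension $\leq r+2p-2$, and let $F$ be the homotopy fiber of the inclusion of an
$(r-1)$-connected subcomplex $E$. Then
$$(\Sigma^2F)_{(p)}\simeq\bigvee_{j\geq r}P\bigl(H_j(F;\Z_{(p)}),j+2\bigr).$$
\end{thmA}

There is no finite type hypothesis and no restriction on torsion. Taking $E$ to be
a point, we obtain the first half of

\begin{thmB}
Let $p$ be an odd prime and $r\geq1$. If $X$ is an $r$-connected CW-complex of
dimension $\leq r+2p-2$, then $P^i=0$ on $H^*(\Omega X;\Fp)$ for all $i\geq1$. On
the other hand, there is a finite $r$-connected complex $X$ of dimension $r+2p-1$
such that $P^1\neq0$ on $H^*(\Omega X;\Fp)$.
\end{thmB}

So the question of McGibbon and Wilkerson has a positive answer for the reduced
powers, at every odd prime $p>\frac12\dim X$. At such a prime, the whole Steenrod
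algebra acts trivially if and only if $H_*(\Omega X;\Z)$ has no direct summand
$\Z/p$. The method also applies to the free loop space $LX$, and it says something
at small primes.

\begin{thmC}
Let $p$ be an odd prime and $X$ a simply connected CW-complex of dimension
$\leq p-1$. Then $\Si_+LX$ is $p$-locally a wedge of Moore spectra. In particular,
the reduced powers vanish on $H^*(LX;\Fp)$.
\end{thmC}

\begin{thmD}
Let $p$ be any prime and $h\geq1$. Let $B$ be a simply connected CW-complex of
dimension $\leq2p^h$, and let $F$ be the homotopy fiber of the inclusion of a
connected subcomplex. Then the Atiyah-Hirzebruch spectral sequence for the Morava
$K$-theory $K(h)_*(F)$ collapses, and the Milnor operation $Q_h$ vanishes on
$H^*(F;\Fp)$. The bound $2p^h$ is optimal, already for $F=\Omega B$.
\end{thmD}

Our argument has parallels with that of Menichi \cite{Men1}. He ties the fiber to the loop
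spaces by a bar construction and passes to free models, whose generators lie in a
short range of degrees. A lifting lemma then produces the required structure on
these models, and the conclusion holds for the fiber in all degrees. Chain
complexes do not see the reduced powers, so we work over the sphere
spectrum. As a spectrum with an action of $\Omega B$, $\Si F$ is built from one
free cell for each cell of $(B,E)$. We construct an action of $\Omega B$ on a wedge
of Moore spectra and map $\Si F$ to it by a lifting lemma. This is our model
theorem (Theorem~\ref{model}). To pass from spectra to spaces, we add a circle to
the base, with a monodromy that kills the unstable obstructions
(Section~\ref{desusp}).

A conjecture of Anick \cite{An3} predicts a product decomposition of $\Omega X$ at
large primes, which would give a splitting after a single suspension (see
\cite{SV}). We neither use nor decide this conjecture.

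\section{The bar construction of a local system}

Put $R=\Z_{(p)}$ and $q=2p-2$. The prime $p$ is odd, except in the proof of
Theorem~D. Spectra, including suspension spectra, are localized at $p$. We write
$S$ for the sphere spectrum and $HA$ for the Eilenberg-Mac Lane spectrum of an
$R$-module $A$. Homology has coefficients in $R$ unless stated otherwise. We work
in the $\infty$-categories of spaces, spectra and module spectra \cite{Lu}, so
limits, colimits and fibers are the homotopy invariant ones.

A spectrum $T$ is {\it $m$-connective} if $\pi_tT=0$ for $t<m$. We write
$\cd T\leq d$ if $H^a(T;A)=0$ for all $a>d$ and all $R$-modules $A$.

A {\it local system} $L$ of spectra, of modules or of pointed spaces on a space $B$
is a functor defined on the $\infty$-groupoid $B$ (see \cite{ABG}). Its value $L_b$
at a point is called a {\it stalk}. Limits, colimits, Postnikov sections and
connectivity of local systems are taken stalk by stalk. All our local systems of
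spectra are bounded below. We denote by $\map_B(L,N)$ the spectrum of maps from $L$
to $N$. It is the limit over $b\in B$ of the spectra $\map(L_b,N_b)$.

Let $\Ba L$ be the colimit of $L$. If $B$ is connected, $L$ amounts to an action of
$\Omega B$ on a stalk, and $\Ba L$ is the bar construction of this action.

\begin{property}\label{bar}
The functor $\Ba$ preserves cofiber sequences. If $N$ is a spectrum, regarded also
as a constant local system, then
$$\Ba N\simeq B_+\wedge N\qquad\text{and}\qquad\map_B(L,N)\simeq\map(\Ba L,N).$$
If $B$ is a CW-complex of dimension $\leq n$ and $\cd L_b\leq e$ for all $b$, then
$\cd\Ba L\leq n+e$.
\end{property}

The last assertion comes from the filtration of $\Ba L$ by the skeleta of $B$. Its
quotients are wedges of spectra $\Sigma^aL_b$ with $a\leq n$.

Let $(B,E)$ be a CW-pair with $B$ and $E$ connected. The homotopy fibers $F_b$ of
the inclusion form a local system of spaces with colimit $E$. Define local systems
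of spectra $\mathcal F$ and $K$ by
$$\mathcal F_b=\Si_+F_b,\qquad K=\text{fiber of }\mathcal F\to S.$$
The stalks of $K$ are equivalent to $\Si F$. Since $\Ba\mathcal F\simeq\Si_+E$, we
have
\begin{equation}\label{barK}
\Ba K\simeq\Sigma^{-1}\Si(B/E),\qquad\text{so}\qquad\cd\Ba K\leq\dim B-1.
\end{equation}
The stalks of $K$ are large but its bar construction is small. Only the bar
construction matters in the following lemma.

\begin{lem}[Lifting lemma]\label{lifting}
Let $B$ be simply connected and let $L$ be a local system of spectra with
$\cd\Ba L\leq d$.
\begin{itemize}
\item[\rm(i)] If the local system $N$ is $m$-connective, then $\map_B(L,N)$ is
$(m-d)$-connective.
\item[\rm(ii)] If a map of local systems $N'\to N''$ has a $d$-connective fiber,
then every map $L\to N''$ lifts to $N'$.
\end{itemize}
\end{lem}

\begin{proof}
The local system $N$ is the limit of its Postnikov tower. Since $B$ is simply
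connected, the layers are constant local systems $\Sigma^tH\pi_t$, $t\geq m$. By
Property~\ref{bar},
$$\pi_a\map_B(L,\Sigma^tH\pi_t)=H^{t-a}(\Ba L;\pi_t),$$
which is zero for $a<t-d$. So $\map_B(L,N)$ is the limit of a tower of
$(m-d)$-connective spectra in which each homotopy group is eventually constant.
This proves (i). In (ii), let $N$ be the fiber. The obstruction to lifting lies in
$\pi_0\map_B(L,\Sigma N)$, which is zero by (i).
\end{proof}

\section{Moore spectra}

This section collects standard facts. Unstable versions of Corollary~\ref{window}
for finite complexes can be found in \cite[Section 2]{Hu}.

For an $R$-module $A$, let $M(A,m)$ be the Moore spectrum with homology $A$ in
degree $m$. It has cells in dimensions $m$ and $m+1$ only, and
$HR\wedge M(A,m)\simeq\Sigma^mHA$. A bounded below spectrum {\it splits} if it is a
wedge of Moore spectra. The cohomology of a Moore spectrum lies in two adjacent
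degrees. Hence:

\begin{property}\label{operations}
A stable cohomology operation of degree $\geq2$ vanishes on the cohomology of any
spectrum which splits.
\end{property}

Let $I$ be the fiber of the unit $S\to HR$. By Serre's theorem, the stable stems
have no $p$-torsion below degree $2p-3$. So $I$ is $(q-1)$-connective.

\begin{lem}\label{theta}
For each $R$-module $A$ there is a stable cohomology operation $\theta$ of degree
$q$, defined on $H^*(-;A)$, with the following property. A class
$\kappa\in H^m(T;A)$ lifts to a map $T\to M(A,m)$ in each of the two cases:
\begin{itemize}
\item[\rm(i)] $\cd T\leq m+q-1$;
\item[\rm(ii)] $\cd T\leq m+q$ and $\theta(\kappa)=0$.
\end{itemize}
\end{lem}

\begin{proof}
The cofiber $N=\Sigma I\wedge M(A,m)$ of $M(A,m)\to\Sigma^mHA$ is
$(m+q)$-connective. We must show that the composite $T\to\Sigma^mHA\to N$ is null.
In case (i), this is Lemma~\ref{lifting}(i) with $B$ a point. Let $\theta$ be the
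composite $\Sigma^mHA\to N\to\Sigma^{m+q}H\pi_{m+q}N$. If $\theta(\kappa)=0$, then
$T\to N$ factors through the $(m+q+1)$-connective cover of $N$, and
Lemma~\ref{lifting}(i) gives case (ii).
\end{proof}

\begin{lem}\label{criterion}
Let $T$ be a bounded below spectrum. Suppose that for each $m$ there is a map
$T\to T_m$ which is an isomorphism on $H_m$, with $\cd T_m\leq m+q-1$. Then $T$
splits.
\end{lem}

\begin{proof}
By the universal coefficient theorem, some class in $H^m(T_m;H_mT)$ induces an
isomorphism on $H_m$. By Lemma~\ref{theta}(i), it lifts to $M(H_mT,m)$. We get a map
$$T\to\prod_mM(H_mT,m)\simeq\bigvee_mM(H_mT,m),$$
which is a homology isomorphism between bounded below $p$-local spectra.
\end{proof}

\begin{cor}\label{window}
An $m$-connective spectrum $T$ with $\cd T\leq m+q-1$ splits. The smash product of
two spectra which split also splits.
\end{cor}

\begin{proof}
The first assertion is a special case of Lemma~\ref{criterion}. It applies to
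$M(A,a)\wedge M(A',a')$, whose cells have dimensions between $a+a'$ and $a+a'+2$,
because $q\geq4$. The second assertion follows.
\end{proof}

\section{The model Theorem}

In this section $B$, $E$ and $F$ are as in Theorem~A. So $\dim B\leq r+q$, the
space $F$ is $(r-1)$-connected and $K$ is $r$-connective. Put $A_j=\tilde H_j(F)$.

\begin{theor}\label{model}
There is a tower $\cdots\to M_i\to M_{i-1}\to\cdots$ of local systems of spectra
on $B$, with $M_i=0$ for $i<r$, such that for every $i$:
\begin{enumerate}
\item The fiber of $M_i\to M_{i-1}$ is the constant local system $M(A_i,i)$.
\item There is a map $\varphi_i:K\to M_i$ whose fiber is $(i+1)$-connective.
\end{enumerate}
\end{theor}

By (1), the stalks of $M_i$ are $r$-connective and satisfy $\cd\leq i+1$. So the
top cells of $M_{i-1}$ always stay within a fixed distance of the next
$k$-invariant. This is why one bound on $\dim B$ serves for all $i$. The use of a
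gap in the coefficients to lift algebra to spectra is familiar from Franke's
algebraicity conjecture \cite{PP}, but we need no result of that theory.

\begin{proof}[Proof of Theorem \ref{model}]
1. Let $C_i=\tau_{\leq i}(HR\wedge K)$ be the Postnikov section, a local system of
$HR$-modules. We construct $M_i$ by induction, together with an equivalence of
local systems of $HR$-modules $HR\wedge M_i\simeq C_i$.

Suppose this is done up to $i-1$. Since $B$ is simply connected, there is a fiber
sequence
$$C_i\to C_{i-1}\xrightarrow{\ \kappa\ }\Sigma^{i+1}HA_i$$
whose last term is constant. By adjunction and Property~\ref{bar}, the
$HR$-linear map $\kappa$ is the same thing as a class in
$H^{i+1}(\Ba M_{i-1};A_i)$. We claim that this class lifts to $M(A_i,i+1)$.

For $j<i$ we have cofiber sequences
\begin{equation}\label{cofiber}
B_+\wedge M(A_j,j)\to\Ba M_j\to\Ba M_{j-1}.
\end{equation}
Suppose that $i-r<j<i$. Then $i-j$ and $i-j+1$ lie between $1$ and $r$, and $B$ has
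no cohomology in these degrees. So $H^{i+1}(B_+\wedge M(A_j,j);A_i)=0$. By
\eqref{cofiber}, $\kappa$ is therefore the image of a class
$$\kappa'\in H^{i+1}(\Ba M_{i-r};A_i).$$
By Property~\ref{bar},
$$\cd\Ba M_{i-r}\leq i+1+q\qquad\text{and}\qquad\cd\Ba M_{i-r-1}\leq i+q.$$
By the second inequality and \eqref{cofiber}, restriction from $\Ba M_{i-r}$ to
$B_+\wedge M(A_{i-r},i-r)$ is injective on cohomology in degree $i+1+q$. Now
$\Si B$ is $(r+1)$-connective with $\cd\Si B\leq r+q$. So
$B_+\wedge M(A_{i-r},i-r)$ splits, by Corollary~\ref{window}. By
Property~\ref{operations}, $\theta(\kappa')$ restricts to zero, hence
$\theta(\kappa')=0$. By the first inequality and Lemma~\ref{theta}(ii), $\kappa'$
lifts to $M(A_i,i+1)$. Then so does $\kappa$, as claimed.

The lift is adjoint to a map of local systems $k:M_{i-1}\to M(A_i,i+1)$. The
$HR$-linear maps $HR\wedge k$ and $\kappa$ are homotopic, since they have the same
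restriction to $M_{i-1}$. Define $M_i$ to be the fiber of $k$. Then (1) holds and
$HR\wedge M_i\simeq C_i$.

2. The Hurewicz map $M_i\to HR\wedge M_i\simeq C_i$ has fiber $I\wedge M_i$, which
is $(r+q-1)$-connective. By \eqref{barK}, $\cd\Ba K\leq r+q-1$. By
Lemma~\ref{lifting}(ii), the composite $K\to HR\wedge K\to C_i$ lifts to a map
$\varphi_i:K\to M_i$. Then $HR\wedge\varphi_i$ is the truncation
$HR\wedge K\to C_i$. So the fiber of $\varphi_i$ has no homology in degrees
$\leq i$, and it is $(i+1)$-connective by the Hurewicz theorem.
\end{proof}

\section{Desuspension along a circle}\label{desusp}

Fix an integer $\lambda$ whose class generates $\Fp^\times$, and let $\TT$ be a
circle. Each stalk of a local system on $B\times\TT$ has a self-equivalence $\psi$,
the monodromy along $\TT$. As in Adams' splitting of $p$-local $K$-theory, we will
separate different weights by the eigenvalues of $\psi$.

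\begin{defin}
A local system of pointed spaces on $B\times\TT$ is {\it weighted} if its stalks
are simply connected and $p$-local, and if $\psi$ acts on their reduced homology as
multiplication by $\lambda$.
\end{defin}

Let $S_\lambda$ be the local system on $\TT$ with stalk $S$ and monodromy
$\lambda$. For a local system of spectra $L$ on $B$, denote by $L^\lambda$ the
external smash product $L\wedge S_\lambda$ on $B\times\TT$. The functor
$L\mapsto L^\lambda$ preserves cofiber sequences.

Similarly, let $S^1_\lambda$ be the local system on $\TT$ whose stalk is the
localized circle $K(R,1)$ and whose monodromy is $\lambda$. Then
$\Si S^1_\lambda\simeq\Sigma S_\lambda$. This gives:

\begin{property}\label{sigma}
Let $Z$ be a local system of connected pointed spaces on $B$. The external smash
product $\sigma Z=Z\wedge S^1_\lambda$ is weighted, its stalks are the spaces
$(\Sigma Z_b)_{(p)}$, and $\Si\sigma Z\simeq(\Sigma\Si Z)^\lambda$.
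\end{property}

We use the following facts on the Goodwillie tower of the identity functor.

\begin{theor}[Goodwillie \cite{Go2,Go3}, Johnson \cite{Jo}]\label{tower}
A simply connected pointed space $W$ is naturally the limit of a tower
$$\cdots\to\mathcal P_2W\to\mathcal P_1W=\Omega^\infty\Si W,$$
where $W\to\mathcal P_1W$ is the unit. For $w\geq2$ there are natural fiber
sequences
$$\mathcal P_wW\to\mathcal P_{w-1}W\to\Omega^\infty\Sigma D_wW,\qquad
D_wW=(\partial_w\wedge\Si W^{\wedge w})_{h\Sigma_w}.$$
Here $\partial_w$ is a wedge of spheres of dimension $1-w$ with an action of the
symmetric group $\Sigma_w$.
\end{theor}

In particular, if $W$ is $c$-connected then $D_wW$ is $(wc+1)$-connective.

\begin{proposition}\label{desuspension}
Let $B$ be simply connected and let $V$, $W$ be weighted local systems on
$B\times\TT$. Suppose that the stalks of $W$ are $c$-connected and that
$$\cd\Ba(\Si V|_B)\leq pc.$$
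Then every map of local systems $\Si V\to\Si W$ on $B\times\TT$ is homotopic to
$\Si g$ for some map $g:V\to W$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{tower} stalk by stalk. We are given a map $V\to\mathcal P_1W$.
It is enough to lift it successively through the tower, since compatible lifts
define a map to the limit $W$. The obstruction to lifting from $\mathcal P_{w-1}W$
to $\mathcal P_wW$ lies in $\pi_0$ of the spectrum
$$O_w=\map_{B\times\TT}(\Si V,\Sigma D_wW).$$

Suppose first that $w\geq p$. The spectrum $O_w$ is the fiber of the self-map
$\delta:u\mapsto\psi u-u\psi$ of $\map_B(\Si V|_B,\Sigma D_wW|_B)$. By
Lemma~\ref{lifting}(i), this mapping spectrum is $(wc+2-pc)$-connective, hence
$2$-connective. So $\pi_0O_w=0$.

Suppose now that $2\leq w\leq p-1$. We show that $O_w$ is contractible. Take the
limit first over $\TT$ and then over $B$. It is then enough to show that, for every
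$b\in B$, the map $\delta$ is an equivalence on $\map(\Si V_b,\Sigma D_wW_b)$.

By the K\"unneth exact sequence and induction on $w$, the endomorphism
$\psi^{\wedge w}-\lambda^w$ of $\tilde H_*(W_b^{\wedge w})$ is nilpotent. Since
$1\leq w-1\leq p-2$, the number $\lambda^w-\lambda$ is a unit of $R$. So the
$\Sigma_w$-equivariant self-map $\psi^{\wedge w}-\lambda$ of $\Si W_b^{\wedge w}$
is a homology isomorphism, hence an equivalence. Therefore $\psi-\lambda$ is an
equivalence of $\Sigma D_wW_b$.

Let $\pi$ be a homotopy group of $\Sigma D_wW_b$. The map $\delta$ acts on the
exact sequence
$$0\to\operatorname{Ext}_R(\tilde H_{a-1}V_b,\pi)\to\tilde H^a(V_b;\pi)\to
\operatorname{Hom}_R(\tilde H_aV_b,\pi)\to0.$$
Since $V$ is weighted, $\delta$ acts on the two outer terms through the
automorphism $\psi-\lambda$ of $\pi$. So $\delta$ is bijective on
$\tilde H^*(V_b;\pi)$. Thus $\delta$ is an equivalence on the maps from $\Si V_b$
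into each Postnikov layer of $\Sigma D_wW_b$. It is then an equivalence on the maps
into each Postnikov section, and on their limit.
\end{proof}

\section{Proof of Theorem A}

We keep the notation of Theorem~\ref{model}. Theorem~A will follow from

\begin{proposition}\label{approx}
For each $i\geq r$ there is a map
$$g_i:(\Sigma^2F)_{(p)}\to\bigvee_{j=r}^iP(A_j,j+2)$$
which is an isomorphism on homology in degrees $\leq i+2$.
\end{proposition}

\begin{proof}
For $r\leq j\leq i+1$, let $N_j$ be the fiber of $M_i\to M_{j-1}$. So $N_{i+1}=0$
and $N_r=M_i$. By Theorem~\ref{model}(1), there are fiber sequences
$N_{j+1}\to N_j\to M(A_j,j)$. Hence $\Sigma^2N_j$ is the cofiber of a map of local
systems on $B$ with constant source,
$$\alpha_j:M(A_j,j+1)\to\Sigma^2N_{j+1}.$$

By descending induction on $j$, we construct a weighted local system $W_j$ on
$B\times\TT$ such that
$$\Si W_j\simeq(\Sigma^2N_j)^\lambda\qquad\text{and}\qquad
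(W_j)_b\simeq\bigvee_{l=j}^iP(A_l,l+2).$$
Let $W_{i+1}$ be a point. Suppose that $W_{j+1}$ is constructed, with $j\geq r$.
Its stalks are $c$-connected for $c=j+2$.

Choose a connected complex $Z$ whose only reduced integral homology is $A_j$, in
degree $j$: the mapping cone of a map between wedges of $j$-spheres will do. Regard
$Z$ as a constant local system on $B$, and put $V=\sigma Z$. By
Property~\ref{sigma}, $\Si V\simeq M(A_j,j+1)^\lambda$. Since $c\geq r+2$, we have
$$(p-1)c\geq(p-1)r+q\geq r+q.$$
So by Property~\ref{bar},
$$\cd\Ba(\Si V|_B)\leq r+q+c\leq pc.$$
By Proposition~\ref{desuspension}, $\alpha_j^\lambda$ is the stabilization of a map
$V\to W_{j+1}$. Let $W_j$ be the cofiber of this map. Then
$\Si W_j\simeq(\Sigma^2N_j)^\lambda$.

The stalk $V_b\simeq P(A_j,j+1)$ has the homotopy type of a complex of dimension
$\leq c$. So $V_b\to(W_{j+1})_b$ is null homotopic, and
$(W_j)_b\simeq(W_{j+1})_b\vee P(A_j,j+2)$. These stalks are simply connected and
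$p$-local, and the formula for $\Si W_j$ shows that $W_j$ is weighted. This
completes the induction.

Now let $Z'$ be the local system on $B$ whose stalk is the cofiber of
$(F_b)_+\to S^0$, that is, the unreduced suspension of $F_b$. Then
$\Si Z'\simeq\Sigma K$. So $V'=\sigma Z'$ has stalks $(\Sigma^2F)_{(p)}$, and
$\Si V'\simeq(\Sigma^2K)^\lambda$. The stalks of $W_r$ are $(r+1)$-connected, and
by \eqref{barK},
$$\cd\Ba(\Si V'|_B)\leq r+q+1=p(r+1)-(p-1)(r-1)\leq p(r+1).$$
By Proposition~\ref{desuspension}, $(\Sigma^2\varphi_i)^\lambda$ is the
stabilization of a map $V'\to W_r$. Let $g_i$ be its value on a stalk. By
Theorem~\ref{model}(2), $g_i$ is an isomorphism on homology in degrees $\leq i+2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The source and the target of $g_i$ are simply connected and $p$-local, and the
target has no homology in degree $i+3$. So $g_i$ is $(i+3)$-connected. The space
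$P(A_i,i+2)$ has a CW model of dimension $\leq i+3$. Hence its inclusion into the
target lifts, up to homotopy, to a map $P(A_i,i+2)\to(\Sigma^2F)_{(p)}$, which is an
isomorphism on $H_{i+2}$. The wedge of these maps over all $i\geq r$ is a homology
isomorphism between simply connected $p$-local spaces. It is therefore a homotopy
equivalence.
\end{proof}

\section{Proof of Theorem B}

Let $X$ be $r$-connected of dimension $\leq r+2p-2$. By Theorem~A applied to the
base point of $X$, the spectrum $\Si\Omega X$ splits. By
Property~\ref{operations}, every Steenrod operation of degree $\geq2$ vanishes on
$H^*(\Omega X;\Fp)$. This is the first assertion of Theorem~B. The second one is
the following proposition.

\begin{proposition}\label{sharp}
For every $r\geq1$ there is a finite $r$-connected complex $X$ of dimension
$r+2p-1$ such that $P^1\neq0$ on $H^*(\Omega X;\Fp)$.
\end{proposition}

Note that $r+2p-1\leq rp$ when $r\geq3$. So the reduced powers need not vanish in
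the range where Anick's theorem kills the $p^{th}$ powers.

\begin{proof}
Cohomology has coefficients in $\Fp$ here, and skeleta are taken in CW models of
finite type.

For $r\geq2$, let $X$ be the $(r+2p-1)$-skeleton of $K(\Z,r+1)$. The map
$\Omega X\to K(\Z,r)$ is $(r+2p-2)$-connected, so it is injective on $H^{r+2p-2}$.
And $P^1$ is non zero on the fundamental class of $K(\Z,r)$.

For $r=1$, write $H^*(K(\Z^2,2))=\Fp[a,b]$. Choose an integer $\varepsilon$ which is
not a square modulo $p$, and put $\omega=a^2-\varepsilon b^2$. Let $X$ be the
$2p$-skeleton of the fiber of $\omega:K(\Z^2,2)\to K(\Z,4)$. Let $Y$ be the fiber
of $X\to K(\Z^2,2)$. There is a $2p$-connected map $Y\to K(\Z,3)$. So in degrees
$<2p$, $H^*(Y)$ is spanned by $1$ and by a class $x$ of degree $3$.

In the Serre spectral sequence of $Y\to X\to K(\Z^2,2)$, we may suppose that $x$
transgresses to $\omega$. So $P^1x$ transgresses to $P^1\omega$. The earlier
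differentials arriving in bidegree $(2p+2,0)$ come only from the row of $x$, because
the base has no cohomology in degree $1$. Their image thus lies in the ideal
$(\omega)$. Since $\varepsilon^{(p-1)/2}=-1$ in $\Fp$,
$$P^1\omega=2(a^{p+1}-\varepsilon b^{p+1})\equiv-4\varepsilon b^{p+1}
\not\equiv0\pmod\omega.$$
Hence $P^1x\neq0$.

Now consider the path fibration of $Y$. Let $y\in H^2(\Omega Y)$ transgress to $x$,
so that $P^1y$ transgresses to $P^1x$. An earlier differential arriving in bidegree
$(2p+1,0)$ could only come from $H^3(Y)\otimes H^{2p-3}(\Omega Y)$. This group is
zero, because $\Omega Y\to K(\Z,2)$ is $(2p-1)$-connected. So $P^1y\neq0$. Finally,
$Y$ is the $2$-connected cover of $X$ and $\pi_2X=\Z^2$, so
$\Omega X\simeq S^1\times S^1\times\Omega Y$.
\end{proof}

Theorem~B cannot be extended to the Bockstein. For completeness we give an example,
which is a variation on those of Anick \cite{An1} and Avramov \cite{Av}.

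\begin{ex}\label{bockstein}
Let $T$ be the free ring on the set $G=\{x,y,a,b\}$. Let $\Lambda$ be its quotient
by the four relations
$$\rho_1=[x,[x,y]],\qquad\rho_2=[y,[x,y]],\qquad\rho_3=ax,\qquad\rho_4=xb.$$
The words $awb$, with $w$ a word in $x$ and $y$, span a direct summand of
$\Lambda$. With $z=[x,y]$, this summand is the cokernel of
$z\,\partial/\partial y$ on $\Z[y,z]$. So $\Lambda$ has a direct summand $\Z/m$ for
every $m\geq2$.

Take a wedge of nine $3$-spheres. Its loop space homology is the free ring on nine
generators of degree $2$, which we call $g$, $g'$ $(g\in G)$ and $u$. Form $X$ by
attaching cells along the Whitehead products which correspond to the Lie elements
$$[g,h'],\qquad[g+g',u],\qquad\ad(\rho_l)(u)\qquad(g,h\in G,\ 1\leq l\leq4).$$
Grade the Adams-Hilton model \cite{AH} of $X$ by the number of letters coming from
the new cells. We see that the quotient $U$ of the free ring by these Lie elements
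is a direct summand of $H_*(\Omega X;\Z)$.

The part of $U$ without $u$ is the Hopf algebra $D=T\otimes T$. The map
$d\otimes d'\mapsto\ad(d)(u)\,d'$ identifies the part linear in $u$ with
$(D/J)\otimes D$, where $J$ is the left ideal generated by the $g+g'$ and the
$\rho_l$. Let $g$ act on $T$ by left multiplication, and $g'$ by right
multiplication by $-g$. This gives $D/J\cong\Lambda$. So $H_*(\Omega X;\Z)$ has a
direct summand $\Z/p$, and the Bockstein is non zero on $H^*(\Omega X;\Fp)$, for
every prime $p$.
\end{ex}

\section{Proofs of Theorems C and D}

Since the model theorem concerns local systems, it can be pulled back.

\begin{proposition}\label{pullback}
Let $(B,E)$ be as in Theorem~A, and let $f:Y\to B$ be a map from a CW-complex of
dimension $\leq2p-4$. Then $\Si_+(Y\times_BE)$ splits, where $Y\times_BE$ is the
homotopy pullback.
\end{proposition}

\begin{proof}
For $m\geq0$, let $\mathcal F_m$ be the push out of
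$\mathcal F\leftarrow K\xrightarrow{\varphi_m}M_m$. The fiber of
$\mathcal F\to\mathcal F_m$ is $(m+1)$-connective. The cofiber sequence
$M_m\to\mathcal F_m\to S$ shows that the stalks of $\mathcal F_m$ satisfy
$\cd\leq m+1$. Taking colimits over $Y$, we obtain a map
$$\Si_+(Y\times_BE)\simeq\Ba f^*\mathcal F\to\Ba f^*\mathcal F_m.$$
Its fiber is $(m+1)$-connective, so it is an isomorphism on $H_m$. By
Property~\ref{bar}, its target satisfies $\cd\leq(q-2)+(m+1)$. We conclude by
Lemma~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $B$ be the mapping cylinder of a cellular approximation of the diagonal
$X\to X\times X$, and let $E=Y=X$. Then $\dim B\leq2p-2$ and
$\dim Y\leq p-1\leq2p-4$. Apply Proposition~\ref{pullback} with $r=1$ to
$Y\times_BE\simeq LX$, and then Property~\ref{operations}.
\end{proof}

\begin{proof}[Proof of Theorem D]
Now $p$ is any prime. Put $n=2p^h$. Morava $K$-theory has an $A_\infty$ structure
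\cite{Ang}, hence so has its connective cover $k$. We have $\pi_*k=\Fp[v_h]$ with
$|v_h|=n-2$, and $k\to H\Fp$ is a map of $A_\infty$ rings. For a $k$-module $L$,
put $\overline L=H\Fp\wedge_kL$. If $L$ is $m$-connective, the fiber of
$L\to\overline L$ is $(m+n-2)$-connective.

We define $\cd$ for $k$-modules by means of $k$-linear maps to the modules
$\Sigma^aHA$, where $A$ is an $\Fp$-vector space. Property~\ref{bar} and
Lemma~\ref{lifting} then hold for local systems of $k$-modules, with the same
proofs. Denote by $k(A,m)$ the free $k$-module on a basis of $A$ placed in degree
$m$. It satisfies $\cd k(A,m)\leq m$.

Put $A_i=\tilde H_i(F;\Fp)$ and $C_i=\tau_{\leq i}(H\Fp\wedge K)$. Starting from
$M_0=0$, we construct local systems of $k$-modules $M_i$ with
$\overline{M_i}\simeq C_i$ and with stalks $\bigvee_{j=1}^ik(A_j,j)$. Suppose that
$M_{i-1}$ is constructed. The $k$-invariant of $C_i$ gives a map
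$M_{i-1}\to\Sigma^{i+1}HA_i$. We have $\cd\Ba M_{i-1}\leq n+i-1$, and the fiber of
$k(A_i,i+1)\to\Sigma^{i+1}HA_i$ is $(n+i-1)$-connective. By
Lemma~\ref{lifting}(ii), we get a lift $M_{i-1}\to k(A_i,i+1)$. Let $M_i$ be its
fiber. On each stalk the lift is null for degree reasons. So $M_i$ has the required
properties.

The fiber of $M_i\to C_i$ is $(n-1)$-connective, and
$\cd\Ba(k\wedge K)\leq n-1$ by \eqref{barK}. So $k\wedge K\to C_i$ lifts to $M_i$.
Restrict this lift to a stalk and project to $k(A_i,i)$. As $i$ varies, we obtain a
map of bounded below $k$-modules
$$k\wedge F\to\prod_ik(A_i,i)\simeq\bigvee_ik(A_i,i).$$
It becomes an equivalence after applying $H\Fp\wedge_k-$, so it is an equivalence.
In particular, $k_*(F)\to H_*(F;\Fp)$ is onto. Since the differentials are
$v_h$-linear, the Atiyah-Hirzebruch spectral sequences for $k_*(F)$ and
$K(h)_*(F)$ collapse. Their first differential is, up to a unit, $v_h$ times the
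dual of $Q_h$. So $Q_h=0$.

Finally, let $B$ be the $(n+1)$-skeleton of $K(\Z/p,2)$. Then
$\Omega B\to K(\Z/p,1)$ is $n$-connected, so it is injective on $H^n(-;\Fp)$. For
the fundamental class $\iota$ of $K(\Z/p,1)$, the class
$Q_h\iota=\pm(\beta\iota)^{p^h}$ is non zero of degree $n$. So $Q_h\neq0$ on
$H^*(\Omega B;\Fp)$.
\end{proof}

\end{document}
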